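\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\hocore}{\textsf{HOcore}}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\pp}{\parallel}
\newcommand{\qu}[1]{\ulcorner #1\urcorner}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\df}{\triangleq}
\newcommand{\rw}{\hookrightarrow}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rel}{\mathrel{\mathcal{R}}}
\newcommand{\go}{\mathit{go}}
\newcommand{\val}{\mathit{val}}
\newcommand{\node}{\mathit{node}}
\newcommand{\hd}{\mathit{hd}}
\newcommand{\tl}{\mathit{tl}}
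\newcommand{\get}{\mathsf{get}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Cons}{\mathsf{Cons}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Pick}{\mathsf{Pick}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Wrap}{\mathsf{Box}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Jump}{\mathsf{Jump}}
\newcommand{\Node}{\mathsf{Node}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Fold}{\mathsf{Fold}}
\newcommand{\case}[3]{\mathsf{case}\ #1\ \{#2\,;\ #3\}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\ls}{\mathsf{s}}

\title{Fully Abstract Encodings of $\lambda$-Calculus in \hocore{}\\
  with at Most One Hidden Name}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Biernacka et al.\ give fully abstract encodings of the
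  $\lambda$-calculus into \hocore{} that hide several names and place
  the translated term inside a fixed process. They conjecture that no
  fully abstract encoding is compositional. We refute this conjecture
  with an encoding that hides a single name and lets the environment
  observe convergence. It exists for every $\Sigma^1_1$ equivalence,
  which covers all the calculi and equivalences they consider. One name
  is optimal: with no hidden name, no computable fully abstract encoding
  makes convergence observable. If this observation is not required, we
  obtain weakly compositional, fully abstract encodings with no hidden
  name at all. As a consequence, weak barbed equivalence in \hocore{} is
  $\Sigma^1_1$-complete even when every name is observable. We also
  prove that strong barbed equivalence is undecidable with one hidden
  name.
\end{abstract}

\section{Introduction}

\hocore{}~\cite{LPSS11} is the process calculus made of higher-order
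input, asynchronous output, and parallel composition. It can neither
create a name nor restrict its scope. Biernacka, Biernacki, Lenglet,
Polesiuk, Pous, and Schmitt~\cite{BBLPPS24} show that it nevertheless
admits fully abstract encodings of the call-by-name and call-by-value
$\lambda$-calculus and of the call-by-name $\lambda\mu$-calculus. They do
so for normal-form bisimilarity, applicative bisimilarity, and contextual
equivalence.

Their encodings protect the translated term in two ways. First, some
names are \emph{hidden}: the environment cannot use or observe them.
There are seven such names for call-by-name normal-form bisimilarity, and
many more for applicative bisimilarity. Second, the encodings are only
\emph{weakly} compositional, as the translated term is placed inside a
fixed process that drives it. The conclusion of~\cite{BBLPPS24}
conjectures that full abstraction is out of reach for a compositional
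encoding. The difficulty is that adding a parallel component never
disables a reduction. Whatever a translated term can do on its own, it
can also do when it is run as part of a larger term.

Our main result refutes the conjecture, using one hidden name
(Theorem~\ref{th:main}). For each calculus and each equivalence $\simeq$
of~\cite{BBLPPS24}, we define a computable and compositional translation
such that $t \simeq s$ iff $\tr t$ and $\tr s$ are barbed equivalent with
one name hidden. Moreover, $t$ converges iff $\tr t$, in parallel with one
start message, can signal success. We do not prevent a subterm from acting
on its own. Instead, we make the resulting states reachable from the
translation of \emph{every} term, so that they carry no information.

Our second result determines what can be done when nothing is hidden. Full
abstraction is still possible, with a weakly compositional encoding
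(Theorem~\ref{th:zero}). However, no computable encoding is then both
fully abstract and able to signal convergence (Theorem~\ref{th:lower}).
The least number of hidden names needed for these two properties together
is thus exactly one.

Finally, we settle two decision problems. Strong barbed equivalence is
decidable with no hidden name~\cite{LPSS11}, and it was known to be
undecidable with four~\cite{LPSS11} and then with two~\cite{BBLPPS24}. We
show that it is undecidable with one (Theorem~\ref{th:strong}). Weak barbed
equivalence is $\Sigma^1_1$-complete already with none
(Corollary~\ref{cor:analytic}).

\paragraph*{Scope of the results}
We treat all the source equivalences at once, by using only the fact that
they are $\Sigma^1_1$. The results therefore also apply to equivalences
that are not tied to a reduction strategy, such as
$\beta$-convertibility. This generality has a price. Our translations
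handle terms as syntax trees, they are not deterministic, and they may
deadlock or loop. They can reproduce the flagged transitions of the
machines of~\cite{BBLPPS24} exactly, but a $\beta$-step is no longer a
fixed number of communications. As full abstraction alone can be a weak
guarantee~\cite{GN16}, we state the other properties of each encoding
explicitly.

\paragraph*{Related work}
The closest work is~\cite{BBLPPS24}. We take from it the notion of
equivalence with hidden names, the encoding of internal choice, and the
idea of turning a source equivalence into the bisimilarity of a
flag-emitting machine. We know of no later improvement of its results.
Encodings of functions as processes go back to Milner~\cite{Mil92}, and
Cai and Fu~\cite{CF11} process $\lambda$-terms as trees; both rely on name
restriction. Compositionality and its weak form are discussed by
Gorla~\cite{Gor10} and Parrow~\cite{Par08}. Lanese et al.~\cite{LPSS10}
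prove that polyadic higher-order communication has no good encoding into
monadic communication. Our tuples do not conflict with their result, since
they may deadlock and only one is exchanged at a time.

Strong bisimilarity remains decidable when \hocore{} is extended with
parameterization~\cite{XZ21}, and Xu~\cite{Xu26} shows that weak
bisimilarity is strictly coarser than the strong one in a similar
restriction-free calculus. We know of no earlier result on the
decidability of the weak equivalence of \hocore{} with no hidden name. For
first-order process algebras, Jan\v{c}ar and Srba~\cite{JS04,JS08} prove
$\Sigma^1_1$-completeness results by \emph{Defender's forcing}. Our masking
of errors and our rewriting rules are in the spirit of that technique.
That a natural relation can be complete among $\Sigma^1_1$
\emph{equivalence relations} is known from Fokina et al.~\cite{FFHKMM12},
for isomorphism of computable trees.

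We use several other known devices. Simulating an enumerable transition
system by a search that can always restart is due to
Phillips~\cite{Phi93}. Data are Scott encoded, and recursion is obtained
by passing code, as in~\cite{LPSS11}. Section~\ref{sec:zero} uses fresh
names as triggers~\cite{San96} and reasons up to context. The preorder of
Section~\ref{ssec:lower} is a weak, one-sided variant of the
IO-bisimilarity of~\cite{LPSS11}.

\paragraph*{Outline}
Section~\ref{sec:hocore} recalls \hocore. Section~\ref{sec:prog} explains
how to program with one name, and Section~\ref{sec:machines} translates
abstract machines. Section~\ref{sec:comp} makes this translation
compositional. Section~\ref{sec:intern} internalizes $\Sigma^1_1$
equivalences and concludes the proof of the main theorem.
Section~\ref{sec:zero} deals with the case of no hidden name, and
Section~\ref{sec:conclusion} lists what remains open.

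\section{The Calculus \hocore}
\label{sec:hocore}

\paragraph*{Syntax and semantics}
Given infinitely many names $a$ and variables $x$, processes are defined by
\[
  P,Q ::= a(x).P \mid \out aP \mid P \pp Q \mid x \mid \nil .
\]
We identify processes up to renaming of bound variables and up to the
commutative monoid laws for $\pp$ and $\nil$. A process is thus a multiset
of inputs, outputs, and variables, which we call its \emph{top-level}
components. We write $a(\_).P$ when the bound variable is unused. The only
reduction rule is
\[
  \out aA \pp a(x).P \pp Q \;\to\; P\{A/x\} \pp Q .
\]
We write $\Rightarrow$ for the reflexive and transitive closure of $\to$.
We call $Q$ a \emph{reduct} of $P$ if $P \to Q$, and a \emph{derivative} if
$P \Rightarrow Q$. Processes are closed unless we say otherwise. We
sometimes reduce an open process $C$, whose free variables are then inert.
Such reductions are preserved by substitution. If no variable is at top
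level in $C$, then every reduction of an instance $C\sigma$ has the form
$C\sigma \to C'\sigma$ with $C \to C'$.

\paragraph*{Barbed equivalence}
Fix a finite set $H$ of hidden names. For $a \notin H$, a process has the
\emph{barb} $a$ (resp.\ $\overline a$) if it has a top-level input (resp.\
output) on $a$. It has the \emph{weak barb} $\mu$, written
$P \Downarrow \mu$, if one of its derivatives has the barb $\mu$. An
\emph{observer} is a process in which no name of $H$ occurs.

\begin{defi}[\cite{BBLPPS24}]
  A symmetric relation $\Rel$ is a barbed bisimulation if, whenever
  $P \Rel Q$:
  \begin{itemize}
  \item every barb of $P$ is a weak barb of $Q$;
  \item $P \pp O \Rel Q \pp O$ for every observer $O$;
  \item for every $P \to P'$ there is $Q \Rightarrow Q'$ with $P' \Rel Q'$.
  \end{itemize}
  Barbed equivalence $\approx_H$ is the largest barbed bisimulation. Strong
  barbed equivalence is defined likewise, except that a barb is matched by
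  a barb and a reduction by exactly one reduction.
\end{defi}

The relation $\approx_H$ is an equivalence, it preserves weak barbs, and it
matches sequences of reductions. We omit $H$ when it is clear. We write
$P \sqsubseteq Q$ if some derivative of $Q$ is equivalent to $P$. When we
exhibit a bisimulation, $O$ ranges over observers and symmetric closure is
implicit.

\begin{lem}
  \label{lem:basic}
  The following holds for every $H$.
  \begin{enumerate}
  \item If $P \sqsubseteq Q$ and $Q \sqsubseteq P$, then $P \approx Q$.
  \item Let $a \notin H$. If $P \approx Q$, then
    $a(\_).P \approx a(\_).Q$. The converse holds if neither $P$ nor $Q$
    has the weak barb $\overline a$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) The pairs $(P \pp O, Q \pp O)$ form a bisimulation together with
  $\approx$. Indeed, each side can first reduce to a process equivalent to
  the other side, and then answer as $\approx$ does.

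  (2) The pairs $(a(\_).P \pp O, a(\_).Q \pp O)$ form a bisimulation
  together with $\approx$. For the converse, add the observer $\out a\nil$.
  The reduction to $P$ must be matched by consuming this message, because
  $P$ has no weak barb $\overline a$. Hence $P \sqsubseteq Q$. We conclude
  by symmetry and (1).
\end{proof}

\paragraph*{Encodings}
A \emph{language} is a decidable set of first-order terms over effectively
numbered operators of finite arity. For the $\lambda$-calculus, variables
or de Bruijn indices are constants, binders are unary operators, and
application is binary. The $\lambda\mu$-calculus is presented in the same
way. A translation is \emph{compositional} if each operator $\mathit{op}$
has a context $C_{\mathit{op}}$ such that
\[
  \tr{\mathit{op}(t_1,\dots,t_k)}
  = C_{\mathit{op}}[\tr{t_1},\dots,\tr{t_k}]
\]
for all $t_1,\dots,t_k$. It is \emph{weakly compositional} if it consists
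of a compositional translation placed in one fixed context.

Our only data are the binary \emph{trees} $d,e ::= \bullet \mid d \cdot e$.
The list $(d_1,\dots,d_k)$ is the tree
$d_1 \cdot (\cdots (d_k \cdot \bullet))$. We identify
$\mathit{op}(t_1,\dots,t_k)$ with the list $(\hat n,t_1,\dots,t_k)$, where
$n$ is the number of $\mathit{op}$ and $\hat n$ is the list of $n+1$
leaves. A translation of trees that maps $d \cdot e$ to a fixed context
around the translations of $d$ and $e$ is then compositional for every
language.

\section{Programming with a Single Name}
\label{sec:prog}

We fix a name $h$ and show that it suffices for arbitrary computations. Two
messages on $h$ may be received in either order, so we arrange that the
wrong order ends in a deadlock. Until Theorem~\ref{th:strong}, we speak
only of reductions, and it does not matter whether $h$ is hidden.

\subsection{Exits}

A process is \emph{silent} if all its top-level components are on $h$. It
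is \emph{dead} if all its derivatives are silent.

\begin{defi}
  Let $\K$ be a set of processes. We write $P \rhd \K$, and say that $P$
  \emph{exits} through $\K$, if
  \begin{itemize}
  \item $P \Rightarrow K$ for every $K \in \K$, and
  \item every reduction sequence from $P$ to a process that is not silent
    contains a member of $\K$, possibly as its first or last process.
  \end{itemize}
  We write $P \rhd Q$ for $P \rhd \{Q\}$.
\end{defi}

We use two immediate consequences throughout. First, exits compose: if
$P \rhd \K$ and $K \rhd \K_K$ for each $K \in \K$, then
$P \rhd \bigcup_K \K_K$. Second, if $P \rhd \K$ and $S$ is reached from $P$
by a sequence with no member of $\K$, then $S$ is silent, and either $S$
has a derivative in $\K$ or $S$ is dead. Note that $P \rhd \emptyset$ iff
$P$ is dead.

\subsection{Tuples, Recursion, and Data}

A pair is sent as two messages. The first contains an output and the second
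contains an input, which lets the receiver check their order. With $k,u,v$
fresh, we define
\begin{align*}
  [A,B] &\df \out h{\out hA} \pp \out h{h(k).(k \pp \out hB)} \\
  \get(x,y).P &\df h(u).h(v).\bigl(u \pp h(x).(v \pp \out h{h(y).P})\bigr)\\
  P \oplus Q &\df \out hP \pp \out hQ \pp h(u).h(\_).u .
\end{align*}
For $n>2$, we let $[A_1,\dots,A_n] \df [A_1,[A_2,\dots,A_n]]$ and
$\get(x_1,\dots,x_n).P \df \get(x_1,u).(u \pp \get(x_2,\dots,x_n).P)$.
Longer sums are nested binary sums.

The process $P \oplus Q$ is silent. Its reducts are
$\out hQ \pp h(\_).P$ and $\out hP \pp h(\_).Q$, which are silent and have
$P$ and $Q$ as their respective only reducts. In particular,
$P \oplus Q \rhd \{P,Q\}$.

\begin{lem}
  \label{lem:tuple}
  The process $[\vec A] \pp \get(\vec x).P$ is silent, has a dead
  derivative, and exits through $P\{\vec A/\vec x\}$.
\end{lem}

\begin{proof}
  It is enough to consider a pair $[A,B]$. Let
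  $B' = h(k).(k \pp \out hB)$. The first two reductions bind $u$ and $v$ to
  $\out hA$ and $B'$, in some order. If $u$ is bound to $B'$, we are left
  with two inputs on $h$, which is a dead process. Otherwise, the only
  continuation is
  \begin{align*}
    \out hA \pp h(x).(B' \pp \out h{h(y).P})
    &\to B' \pp \out h{h(y).P\{A/x\}} \\
    &\to h(y).P\{A/x\} \pp \out hB \;\to\; P\{A/x,B/y\}.
  \end{align*}
  In both cases, all the intermediate processes are silent.
\end{proof}

A \emph{program} is a list of $m \ge 2$ definitions $F_j(\vec x_j) = P_j$,
each with at least one parameter. The bodies $P_j$ may contain calls at any
position, including under prefixes and inside messages. We reserve a
variable $z$ for the code $Z$ of the program, and let
\begin{align*}
  F_j(\vec A) &\df z \pp \get(y_1,\dots,y_m).(y_j \pp [z,\vec A]) \\
  Z &\df [\,\get(z,\vec x_1).P_1,\ \dots,\ \get(z,\vec x_m).P_m\,].
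\end{align*}
The process $Z$ is closed. Outside $Z$, we always assume that $z$ has been
replaced by $Z$. We write $=$ for the definitions of a program and $\df$
for abbreviations.

A tree $d$ is represented by the process $\qu d$, where
$\qu\bullet \df \Nil$ and $\qu{d \cdot e} \df \Cons(\qu d,\qu e)$, and
\begin{align*}
  \Nil &\df \get(u,v).u \\
  \Cons(A,B) &\df \get(u,v).(v \pp [A,B]) \\
  \case XP{(x,y) \mapsto Q} &\df X \pp [P, \get(x,y).Q].
\end{align*}

\begin{lem}
  \label{lem:call}
  A call $F_j(\vec A)$ is silent, has a dead derivative, and exits through
  $P_j\{\vec A/\vec x_j\}$. The process $\case XP{(x,y) \mapsto Q}$ exits
  through $P$ if $X = \Nil$, and through $Q\{A/x,B/y\}$ if
  $X = \Cons(A,B)$.
\end{lem}

\begin{proof}
  Each case is one or two applications of Lemma~\ref{lem:tuple}.
\end{proof}

\subsection{Enumeration}

Results are returned to a continuation $h(x).P$. The process
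$h(x).P \pp \out hA$ is silent, and $P\{A/x\}$ is its only reduct. Let
$\Gamma$ be a finite set of at least two \emph{constructors}, that is, open
processes $E(x_1,\dots,x_n)$ with $n \ge 0$, possibly containing calls. Let
$\G_\Gamma$ be the least set of processes that contains $E(G_1,\dots,G_n)$
whenever it contains $G_1,\dots,G_n$ and $E \in \Gamma$. We generate its
members with
\[
  \Gen_\Gamma(k) = \bigoplus_{E \in \Gamma}
  \Gen_\Gamma\bigl(h(x_1).\cdots\Gen_\Gamma\bigl(h(x_n).
  (k \pp \out h{E(x_1,\dots,x_n)})\bigr)\cdots\bigr).
\]
For $n=0$, the summand is just $k \pp \out hE$.

\begin{lem}
  \label{lem:gen}
  $\Gen_\Gamma(h(x).P) \rhd \{P\{G/x\} \mid G \in \G_\Gamma\}$.
\end{lem}

\begin{proof}
  Each $P\{G/x\}$ is reachable, by induction on $G$ for all $P$. We prove
  the second condition for all $P$, by induction on the length of a
  sequence that ends in a non-silent process. The sequence contains the
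  body of $\Gen_\Gamma$ and, strictly later, the summand of some $E$.
  Applying the induction hypothesis $n$ times to its suffixes, we find in
  it a process $h(x).P \pp \out h{E(G_1,\dots,G_n)}$ with all $G_i$ in
  $\G_\Gamma$. The next process is as required.
\end{proof}

\begin{lem}
  \label{lem:pick}
  For every recursively enumerable (r.e.) relation $\rho$ on trees, we can
  extend a program with finitely many definitions so that
  \[
    \Pick_\rho(\qu d, h(y).P) \rhd \{P\{\qu e/y\} \mid (d,e) \in \rho\}.
  \]
\end{lem}

\begin{proof}
  There is a decidable predicate $\pi$ such that $(d,e) \in \rho$ iff
  $\pi(d,e,e')$ holds for some $e'$. Every decidable predicate on trees is
  decided by a flowchart with finitely many tree-valued registers, whose
  instructions assign a leaf, copy a register, pair two registers, take a
  child, or test for a leaf~\cite[Chapters 7 and 8]{Jon97}. We turn each
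  instruction of a flowchart for $\pi$ into a definition. Its parameters
  are the registers and two more variables $y$ and $k$, which are passed
  along unchanged. Its body calls the next instruction, after a
  $\mathsf{case}$ if it takes a child or performs a test. Acceptance is
  $k \pp \out hy$ and rejection is $\nil$.

  With $\Gamma = \{\Nil, \Cons(x_1,x_2)\}$, we let
  $\Pick_\rho(x,k) = \Gen_\Gamma(h(y).\Gen_\Gamma(h(y').T))$, where $T$
  calls the first instruction on the input $(x,y,y')$. By
  Lemma~\ref{lem:call}, an instance of $T$ on $(\qu d,\qu e,\qu{e'})$ exits
  through $P\{\qu e/y\}$ if $\pi(d,e,e')$ holds, and is dead otherwise. We
  conclude with Lemma~\ref{lem:gen}.
\end{proof}

This is already enough to close the gap for the strong equivalence.

\begin{thm}
  \label{th:strong}
  Strong barbed equivalence is undecidable in \hocore{} with one hidden
  name.
\end{thm}

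\begin{proof}
  Hide $h$. Let $X$ be an undecidable r.e.\ set of trees and
  $\rho = X \times \{\bullet\}$. Consider the open process
  $C = \Pick_\rho(\qu d, h(\_).w)$ and its instances
  $P = C\{\out a\nil/w\}$ and $Q = C\{\nil/w\}$, where $a \neq h$. By
  Lemma~\ref{lem:pick}, $Q$ is dead. If $d \in X$, then
  $P \Downarrow \overline a$, so $P$ and $Q$ are not equivalent. Otherwise
  $P$ is dead, so the derivatives $C'$ of $C$ have only inputs and outputs
  on $h$ at top level. The pairs
  $(C'\{\out a\nil/w\} \pp O,\ C'\{\nil/w\} \pp O)$ then form a strong
  barbed bisimulation.
\end{proof}

\section{Encoding Abstract Machines}
\label{sec:machines}

In this section and the next two, $H = \{h\}$. We also reserve a name
$\go$, which is used in Section~\ref{sec:comp}.

\subsection{Machines}

\begin{defi}
  A \emph{machine} consists of a finite non-empty set of names other than
  $h$ and $\go$, called \emph{flags}, and of an r.e.\ relation
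  $\xrightarrow f$ on trees for each flag $f$. In this context, trees are
  called \emph{configurations}. \emph{Machine bisimilarity} $\sim$ is the
  largest symmetric relation such that $c \sim d$ and $c \xrightarrow f c'$
  imply $d \xrightarrow f d'$ and $c' \sim d'$ for some $d'$.
\end{defi}

Allowing labels $n \in \mathbb N$ would change nothing. With two flags
$\mathit{one}$ and $\mathit{zero}$ and new configurations $(n,c')$, we can
replace $c \xrightarrow n c'$ by
\[
  c \xrightarrow{\mathit{one}} (n,c'), \qquad
  (i+1,c') \xrightarrow{\mathit{one}} (i,c'), \qquad
  (0,c') \xrightarrow{\mathit{zero}} c' .
\]
Two new configurations $(n,c')$ and $(m,d')$ are bisimilar iff $n=m$ and
$c' \sim d'$, so bisimilarity is unchanged on the old ones.

The machines of~\cite{BBLPPS24} fit this definition. We count a sequence of
internal steps followed by a flagged step as one transition, and we direct
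their terminating transitions to a configuration with no transition. When a
machine is meant for a language, we assume that the initial configuration
of a term $t$ is the tree $t$ itself. This can always be arranged by coding
the other configurations as trees $\bullet \cdot e$, which are not terms.

\subsection{Translation into \hocore}

The translation searches for a transition. When it finds one, it either
offers the flag or starts again. Writing $\Pick_f$ for the process that
Lemma~\ref{lem:pick} gives for $\xrightarrow f$, we define
\[
  \Run(x) = \bigoplus_f \Pick_f\bigl(x,\ h(y).(f(\_).\Run(y) \oplus
  \Run(x))\bigr),
  \qquad R_c \df \Run(\qu c).
\]
Because the search can restart, an observer cannot tell how far it has
progressed.

\subsection{Operational Correspondence and Full Abstraction}

We first describe the silent steps that do not change the equivalence
class.

\begin{lem}
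  \label{lem:inert}
  The following holds.
  \begin{enumerate}
  \item All dead processes are equivalent.
  \item Let $\I$ be a set of silent processes that all have $Q$ as a
    derivative. Suppose that each reduct $S'$ of a member of $\I$ is in
    $\I$ or satisfies $S' \sqsubseteq Q$. Then $S \approx Q$ for all
    $S \in \I$. In particular, a silent process with exactly one reduct is
    equivalent to it.
  \item If $P \rhd Q$ and $Q$ has a dead derivative, then $P \approx Q$.
  \item If $P \approx P'$, then $P \oplus Q \approx P' \oplus Q$.
  \end{enumerate}
\end{lem}

\begin{proof}
  A silent process has no barb and cannot communicate with an observer.

  (1) The pairs $(S \pp O, S' \pp O)$ with $S$ and $S'$ dead form a
  bisimulation.

  (2) Consider $\approx$ together with the pairs $(S \pp O, Q \pp O)$ for
  $S \in \I$. The barbs and reductions of $Q \pp O$ are matched because
  $S \pp O \Rightarrow Q \pp O$. The barbs of $S \pp O$ are those of $O$,
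  and a reduction of $O$ is matched by itself. A reduction $S \to S'$ is
  matched by no step if $S' \in \I$, and by using $S' \sqsubseteq Q$
  otherwise.

  (3) Assume $P \neq Q$. Let $\I$ contain the processes that are reached
  from $P$ without meeting $Q$ and that have $Q$ as a derivative. A reduct
  of a member of $\I$ is in $\I$, is $Q$, or is dead. We conclude with (1)
  and (2).

  (4) By (2), the two reducts of a sum are equivalent to its two summands.
  Hence the pairs $((P \oplus Q) \pp O, (P' \oplus Q) \pp O)$ form a
  bisimulation together with $\approx$.
\end{proof}

\begin{lem}[Faithfulness]
  \label{lem:faithful}
  If $c \xrightarrow f c'$, then $R_c \Rightarrow f(\_).R_{c'}$. Each
  derivative $S$ of $R_c$ is
  \begin{itemize}
  \item \emph{live}, meaning that $S$ is silent and $S \Rightarrow R_c$;
  \item or dead;
  \item or \emph{committed} to some $(f,c')$ with $c \xrightarrow f c'$,
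    meaning that $S$ is $f(\_).R_{c'}$ or
    $\out h{R_c} \pp h(\_).f(\_).R_{c'}$.
  \end{itemize}
  In particular, the weak barbs of $R_c$ are the flags of the transitions
  of $c$. Moreover, $R_c$ is live and has a dead derivative.
\end{lem}

\begin{proof}
  By Lemmas~\ref{lem:call} and~\ref{lem:pick}, $R_c$ is silent, has a dead
  derivative, and exits through
  $\K = \{f(\_).R_{c'} \oplus R_c \mid c \xrightarrow f c'\}$. Take a
  reduction sequence from $R_c$ to $S$ in which $R_c$ occurs only at the
  start. If it contains no member of $\K$, then $S$ is silent, and either
  it is dead or it reduces to a member of $\K$ and hence to $R_c$.
  Otherwise, $S$ is a member of $\K$, one of its two reducts, or
  $f(\_).R_{c'}$, which cannot reduce. Each of these is live or committed.
\end{proof}

\begin{lem}
  \label{lem:am-ho}
  If $c \sim d$, then $R_c \approx R_d$.
\end{lem}

\begin{proof}
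  For all $c \sim d$, we relate $S \pp O$ and $S' \pp O$ when $S$ and $S'$
  are derivatives of $R_c$ and $R_d$ that are both live, both dead, or
  committed to $(f,c')$ and $(f,d')$ with $c' \sim d'$. Barbs and
  reductions of $O$ are clearly matched.

  Suppose $S$ is live and $S \to S_1$. If $S_1$ is live, then $S'$ does not
  move. If $S_1$ is dead, then $S'$ returns to $R_d$ and reduces to a dead
  process. If $S_1$ is committed to $(f,c')$, there is
  $d \xrightarrow f d'$ with $c' \sim d'$, and $S'$ answers with
  $S' \Rightarrow R_d \Rightarrow f(\_).R_{d'}$.

  A reduction of a dead or committed $S$ needs no answer. The remaining
  case is a communication of $S = f(\_).R_{c'}$ with
  $O = \out fA \pp O'$, which gives $R_{c'} \pp O'$. It is matched by
  $S' \pp O \Rightarrow R_{d'} \pp O'$.
\end{proof}

\begin{lem}
  \label{lem:ho-am}
  If $R_c \approx R_d$, then $c \sim d$.
\end{lem}

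\begin{proof}
  We show that $\{(c,d) \mid R_c \approx R_d\}$ is a machine bisimulation.
  Let $c \xrightarrow f c'$. Then $R_c \Rightarrow f(\_).R_{c'}$, so
  $R_d \Rightarrow S \approx f(\_).R_{c'}$ for some $S$. The process
  $f(\_).R_{c'}$ cannot reduce and has the barb $f$, so $S$ has no dead
  derivative. By Lemma~\ref{lem:faithful}, $S$ is therefore committed, and
  its weak barb shows that it is committed to some $(f,d')$.
  Lemma~\ref{lem:inert}(2) gives $f(\_).R_{c'} \approx f(\_).R_{d'}$, and
  Lemma~\ref{lem:basic}(2) gives $R_{c'} \approx R_{d'}$.
\end{proof}

\begin{thm}
  \label{th:machine}
  For every machine, $c \sim d$ iff $R_c \approx_{\{h\}} R_d$.
\end{thm}

\begin{proof}
  This is Lemmas~\ref{lem:am-ho} and~\ref{lem:ho-am}.
\end{proof}

The translation $t \mapsto R_t$ is weakly compositional. At this point, we
have reduced the number of hidden names to one for all the machines
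of~\cite{BBLPPS24}.

\section{A Compositional Encoding}
\label{sec:comp}

\subsection{Translation into \hocore}

We wrap each node of a tree in a \emph{box}. A box on its own waits for a
signal on $\go$, reads the whole tree by opening the inner boxes, and then
starts the machine.
\begin{align*}
  \Wrap(B) &\df \out hM \pp h(k).(k \pp \out hB)
  & B_\bullet &\df \Nil \\
  M &\df h(b).\go(\_).\Scan(b,\Nil,\Nil)
  & B_{d \cdot e} &\df \Cons(\tr d,\tr e) \\
  && \tr d &\df \Wrap(B_d)
\end{align*}
We have $\tr{d \cdot e} = \Wrap(\Cons(\tr d,\tr e))$, so the translation is
compositional.

The reader, defined in Figure~\ref{fig:reader}, performs a preorder
traversal. Its parameter $b$ is the content of the current box, $w$ is the
list of boxes still to be opened, and $r$ records whether each visited node
was a leaf. The final record determines the tree. We let $\iota$ be the
decidable relation that pairs the final record of each tree $d$ with $d$.

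\begin{figure}[t]
\begin{align*}
  \Scan(b,w,r) &= \mathsf{case}\ b\ \{\Next(w,\Cons(\Nil,r))\,; \\
  &\qquad (x,y) \mapsto
    \Next(\Cons(x,\Cons(y,w)),\ \Cons(\Cons(\Nil,\Nil),r))\} \\
  \Next(w,r) &= \mathsf{case}\ w\
    \{\Pick_\iota(r,\ h(y).(\Run(y) \oplus \Jump))\,; \\
  &\qquad (x,w') \mapsto x \pp \Open(w',r)\} \\[2mm]
  \Open(w,r) &\df h(\_).\out h{h(b).\Scan(b,w,r)} \\
  \Err(b,w,r) &\df M \pp \out hb \pp \Open(w,r) \\
  \Jump &\df \Gen_\Gamma(h(b).\Gen_\Gamma(h(w).\Gen_\Gamma(h(r).\Err(b,w,r))))
  \\
  \Gamma &\df \{\Nil,\ \Cons(x_1,x_2),\ \Wrap(x_1)\}
\end{align*}
\caption{The reader of the compositional encoding}
\label{fig:reader}
\end{figure}

To open a box, $\Open$ discards the message $\out hM$ and sends its own
continuation instead. This is a race, since the box may receive $M$ first.
The two reducts of $\Wrap(B) \pp \Open(W,A)$ are
\begin{equation}
  \label{eq:race}
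  h(k).(k \pp \out hB) \pp \out h{h(b).\Scan(b,W,A)}
  \qquad\text{and}\qquad \Err(B,W,A).
\end{equation}
The first one is silent and leads deterministically to $\Scan(B,W,A)$. In
the second one, which we call an \emph{error}, the subterm has started to
behave as a whole term.

Two features make errors harmless. An error is blocked until the
environment sends a second signal on $\go$, so it cannot be mistaken for a
state of the machine. Also, $\Jump$ can reach every error of every term, so
errors reveal nothing about the term being read. We never need to know what
an error does after a second signal.

\subsection{Full Abstraction}

Let $\G = \G_\Gamma$. It contains all the processes $B_d$, $\tr d$, and
$\qu d$, and all lists of these. We write $T_d \df R_d \oplus \Jump$.

\begin{lem}
  \label{lem:jump}
  We have $\Jump \Rightarrow \Err(B,W,A)$ for all $B,W,A \in \G$, and $\go$
  is the only weak barb of $\Jump$.
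\end{lem}

\begin{proof}
  By Lemma~\ref{lem:gen}, $\Jump \rhd \{\Err(B,W,A) \mid B,W,A \in \G\}$.
  Let $K = h(b).\Scan(b,W,A)$. The derivatives of $\Err(B,W,A)$, other than
  itself, are
  \[
    \go(\_).\Scan(B,\Nil,\Nil) \pp \Open(W,A), \qquad
    M \pp \out hK, \qquad
    \go(\_).\Scan(K,\Nil,\Nil).
  \]
  The only barb that occurs is $\go$.
\end{proof}

\begin{lem}
  \label{lem:read}
  For every tree $d$, we have $\tr d \approx \go(\_).T_d$.
\end{lem}

\begin{proof}
  The reductions
  $\tr d \to M \pp \out h{B_d} \to \go(\_).\Scan(B_d,\Nil,\Nil)$ are the
  only possible ones, and their sources are silent. By
  Lemmas~\ref{lem:inert}(2) and~\ref{lem:basic}(2), it remains to show
  $\Scan(B_d,\Nil,\Nil) \approx T_d$.

  Follow the traversal of $d$, choosing the first reduct
  in~\eqref{eq:race} at each box. By Lemmas~\ref{lem:call}
  and~\ref{lem:pick}, we get a finite sequence
  $P_0 = \Scan(B_d,\Nil,\Nil), P_1, \dots, P_n = T_d$ such that, for each
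  $i<n$,
  \begin{itemize}
  \item either $P_i \rhd P_{i+1}$,
  \item or $P_i = \Wrap(B) \pp \Open(W,A)$ with $B,W,A \in \G$, and
    $P_{i+1}$ is the first reduct in~\eqref{eq:race}.
  \end{itemize}
  In the first case, $P_{i+1} \Rightarrow T_d \Rightarrow R_d$, so
  $P_{i+1}$ has a dead derivative, and $P_i \approx P_{i+1}$ by
  Lemma~\ref{lem:inert}(3). In the second case, $P_i$ is silent and its
  other reduct is $\Err(B,W,A)$. By Lemma~\ref{lem:jump},
  \[
    P_{i+1} \Rightarrow T_d \Rightarrow \Jump \Rightarrow \Err(B,W,A).
  \]
  Hence $P_i \approx P_{i+1}$, by Lemma~\ref{lem:inert}(2) with
  $\I = \{P_i\}$.
\end{proof}

\begin{lem}
  \label{lem:top}
  $T_d \approx T_e$ iff $R_d \approx R_e$.
\end{lem}

\begin{proof}
  The ``if'' direction is Lemma~\ref{lem:inert}(4). Suppose
  $T_d \approx T_e$. As $T_d \Rightarrow R_d$, there is a derivative $S$ of
  $T_e$ with $S \approx R_d$. By Lemma~\ref{lem:faithful}, $S$ does not
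  have the weak barb $\go$. It is therefore neither $T_e$ nor the reduct of
  $T_e$ that leads to $\Jump$. Three cases remain.
  \begin{itemize}
  \item $S$ is the reduct of $T_e$ that leads to $R_e$. Then
    $S \approx R_e$.
  \item $S$ is a derivative of $R_e$.
  \item $S$ is a derivative of $\Jump$. By Lemma~\ref{lem:jump}, it then
    has no weak barb at all. So it is dead, and it is equivalent to a dead
    derivative of $R_e$.
  \end{itemize}
  In each case $R_d \sqsubseteq R_e$. We conclude by symmetry and
  Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{thm}
  \label{th:comp}
  For every machine, $d \sim e$ iff $\tr d \approx_{\{h\}} \tr e$.
  Moreover, for each flag $f$, the configuration $d$ has a transition with
  flag $f$ iff $\tr d \pp \out\go\nil \Downarrow f$.
\end{thm}

\begin{proof}
  By Lemmas~\ref{lem:faithful} and~\ref{lem:jump}, the weak barbs of $T_d$
  are $\go$ and the flags of the transitions of $d$. In particular,
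  $\overline\go$ is not among them. Lemmas~\ref{lem:read}
  and~\ref{lem:basic}(2) show that $\tr d \approx \tr e$ iff
  $T_d \approx T_e$. The first claim follows from Lemma~\ref{lem:top} and
  Theorem~\ref{th:machine}. For the second one,
  $\tr d \pp \out\go\nil \approx \go(\_).T_d \pp \out\go\nil$, and the only
  reduct of the latter process is $T_d$.
\end{proof}

The start message cannot be dispensed with, however many names are hidden.
The conjecture of~\cite{BBLPPS24} is thus true of encodings that must
signal convergence with no help from the environment. We write
$I = \lambda x.x$ and $\Omega = (\lambda x.x\,x)\,(\lambda x.x\,x)$.

\begin{prop}
  \label{prop:trigger}
  Let $t \mapsto P_t$ be a compositional translation of the call-by-name
  $\lambda$-calculus that maps closed terms to closed processes. For no set
  $H$ and barb $\mu$ is it the case that every closed $t$ converges iff
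  $P_t \Downarrow \mu$.
\end{prop}

\begin{proof}
  Suppose otherwise. By compositionality, there is an open process $C$ such
  that $P_{t\,\Omega} = C\{P_t/y\}$ for every closed $t$. As
  $(\lambda x.I)\,\Omega$ converges, $C\{P_{\lambda x.I}/y\}$ reduces to a
  process with the barb $\mu$. We replay this reduction on $C$ for as long
  as $y$ is not at top level. We get $C \Rightarrow C'$, where $C'$ has the
  barb $\mu$ or has $y$ at top level. Since $P_I \Downarrow \mu$, both
  cases give $C\{P_I/y\} \Downarrow \mu$. But $I\,\Omega$ diverges.
\end{proof}

\section{Internalizing $\Sigma^1_1$ Equivalences}
\label{sec:intern}

A relation is $\Sigma^1_1$ if it can be defined by one existential
quantifier over sets followed by an arithmetical condition. Contextual
equivalence is arithmetical. Two terms are normal-form or applicative
bisimilar if some relation contains them and satisfies an arithmetical
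condition. All the equivalences of~\cite{BBLPPS24} are therefore
$\Sigma^1_1$. We internalize such equivalences into rewriting systems on
words. These give us machines, and they are also what we translate in
Section~\ref{sec:zero}.

\subsection{Prefix Rewriting}

Let $p,q$ range over \emph{letters}, which are coded by trees, and let
$u,v,w$ range over finite words; $\varepsilon$ is the empty word. A
\emph{prefix system} consists of two r.e.\ sets of rules $(p,u)$ with
$u \neq \varepsilon$. For every $w$, a \emph{keeping} rule gives
$p\,w \rw u\,w$, and an \emph{erasing} rule gives $p\,w \rw u$.

\begin{defi}
  A symmetric relation $\Rel$ on words is a \emph{matching} if
  $p\,u \Rel v$ implies $v \rw^* p\,v'$ and $u \Rel v'$ for some $v'$. We
  write $\asymp$ for the largest matching.
\end{defi}

The identity is a matching, so $\asymp$ is reflexive. As $\varepsilon$
cannot be rewritten, it is related only to itself. If $u \asymp v$, then
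$p\,u \asymp p\,v$, because adding this pair and its mirror image to
$\asymp$ gives a matching.

\begin{lem}
  \label{lem:matching}
  The relation $\asymp$ is the bisimilarity of the r.e.\ transition system
  in which $u \xrightarrow p u'$ iff $u \rw^* p\,u'$.
\end{lem}

\begin{proof}
  Every bisimulation is a matching. Conversely, suppose $u \asymp v$ and
  $u \rw u_1$. Then $u = q\,u_0$ and $v \rw^* q\,v_0$ with
  $u_0 \asymp v_0$. Applying the same rule to $q\,v_0$ gives a word $v_1$
  with $u_1 \asymp v_1$, by the remarks above. By iteration,
  $u \rw^* p\,u'$ implies $v \rw^* v_2$ with $p\,u' \asymp v_2$, and then
  $v_2 \rw^* p\,v'$ with $u' \asymp v'$.
\end{proof}

Let $\simeq$ be a $\Sigma^1_1$ equivalence on a language. We extend it to
all trees by relating each other tree only to itself. By Kleene's normal
form theorem~\cite[Chapter 16]{Rog67}, there is a decidable predicate $\pi$
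such that $d \simeq e$ iff some infinite sequence of numbers satisfies
$\pi(d,e,\xi)$ for all its finite prefixes $\xi$. Let $n,m,k$ range over
triples $(d,e,\xi)$. We write $(d,e,\xi) \succ (d,e,\xi\,i)$, for every
number $i$, when $\pi(d,e,\xi)$ holds. A triple is \emph{good} if an
infinite $\succ$-chain starts from it. With $\nu(d,e) = (d,e,\varepsilon)$,
we have $d \simeq e$ iff $\nu(d,e)$ is good.

We use the letters $\lo$, $\la_n$, $\lb_n$, and $\ls_d$, where $\ls_d$ is
coded by $\bullet \cdot d$. The rules, for all values of the indices, are
as follows.
\begin{align*}
  \lo\,w &\rw \lo
  & \la_n\,w &\rw \lb_n\,\lo\,\la_m\,\lo \quad\text{if } n \succ m \\
  \lo\,w &\rw \lo\,\lb_n\,\lo
  & \lb_n\,w &\rw \la_n\,\lo \\
  && \ls_d\,w &\rw \ls_e\,\lo\,\la_{\nu(d,e)}\,w
\end{align*}
Intuitively, a word $w$ is a claim, which is true if $w \asymp \lo$. The
word $\lo\,\la_n\,w$ is the conjunction of $w$ and of the claim that $n$ is
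good. The last rule, which is the only keeping one, replaces $d$ by an
arbitrary $e$ and records the claim $d \simeq e$.

\begin{lem}
  \label{lem:claim}
  $\lo\,\la_n\,w \asymp \lo$ iff $w \asymp \lo$ and $n$ is good.
\end{lem}

\begin{proof}
  Suppose $\lo\,\la_n\,w \asymp \lo$. The words reachable from $\lo$ are
  $\lo$ and the words $\lo\,\lb_k\,\lo$. Since
  $\la_n\,w \not\asymp \varepsilon$, we have $\la_n\,w \asymp \lb_k\,\lo$
  for some $k$. The only word reachable from $\lb_k\,\lo$ that starts with
  a letter $\la$ is $\la_k\,\lo$. Hence $k=n$ and $w \asymp \lo$. In the
  other direction, the words reachable from $\la_n\,w$ that start with
  $\lb_n$ are the words $\lb_n\,\lo\,\la_m\,\lo$ with $n \succ m$. Hence
  $\lo\,\la_m\,\lo \asymp \lo$ for some $m$ with $n \succ m$. Repeating the
  argument from $m$ gives an infinite chain, so $n$ is good.

  For the converse, we add to $\asymp$ the pairs $(\lo\,\la_n\,w,\ \lo)$
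  and $(\la_n\,w,\ \lb_n\,\lo)$, and their mirror images, for all
  $w \asymp \lo$ and all good $n$. We check that the result is a matching.
  \begin{itemize}
  \item The word $\lo\,\la_n\,w$ is matched by $\lo \rw \lo\,\lb_n\,\lo$,
    which leaves the pair $(\la_n\,w,\ \lb_n\,\lo)$.
  \item The word $\lo$ is matched by $\lo\,\la_n\,w \rw \lo$, which leaves
    $(\varepsilon,\varepsilon)$.
  \item The word $\la_n\,w$ is matched by $\lb_n\,\lo \rw \la_n\,\lo$,
    which leaves $(w,\lo)$.
  \item The word $\lb_n\,\lo$ is matched by
    $\la_n\,w \rw \lb_n\,\lo\,\la_m\,\lo$ for a good $m$ with $n \succ m$,
    which leaves $(\lo,\ \lo\,\la_m\,\lo)$. \qedhere
  \end{itemize}
\end{proof}

\begin{lem}
  \label{lem:universal}
  $d \simeq e$ iff $\ls_d\,\lo \asymp \ls_e\,\lo$.
\end{lem}

\begin{proof}
  If $d \simeq e$, then $\ls_d\,\lo \rw \ls_e\,\lo\,\la_{\nu(d,e)}\,\lo$,
  and $\lo\,\la_{\nu(d,e)}\,\lo \asymp \lo$ by Lemma~\ref{lem:claim}. The
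  same holds with $d$ and $e$ swapped. Adding the pair and its mirror image
  to $\asymp$ therefore gives a matching.

  Conversely, suppose $\ls_d\,\lo \asymp \ls_e\,\lo$. Then
  $\ls_d\,\lo \rw^* \ls_e\,w$ with $w \asymp \lo$. This rewriting goes
  through words $\ls_{d_i}\,w_i$ for $0 \le i \le j$, where $d_0 = d$,
  $d_j = e$, $w_0 = \lo$, $w_j = w$, and
  $w_{i+1} = \lo\,\la_{\nu(d_i,d_{i+1})}\,w_i$. By $j$ applications of
  Lemma~\ref{lem:claim}, $d_i \simeq d_{i+1}$ for all $i<j$. Hence
  $d \simeq e$.
\end{proof}

\subsection{Full Abstraction}

\begin{thm}[Main theorem]
  \label{th:main}
  Let $\simeq$ be a $\Sigma^1_1$ equivalence on a language, and let $V$ be
  an r.e.\ set of terms closed under $\simeq$. There is a computable and
  compositional translation into \hocore{} such that, for all terms $t$ and
  $s$,
  \[
    t \simeq s \ \text{ iff }\ \tr t \approx_{\{h\}} \tr s,
    \qquad\text{and}\qquad
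    t \in V \ \text{ iff }\ \tr t \pp \out\go\nil \Downarrow \val .
  \]
\end{thm}

\begin{proof}
  Take the transition system of Lemma~\ref{lem:matching}, with its labels
  reduced to two flags as in Section~\ref{sec:machines}. Add each term $t$
  as a new configuration. Using two new flags, give it the transition
  $t \xrightarrow{\mathit{start}} \ls_t\,\lo$ and, if $t \in V$, the
  transition $t \xrightarrow{\val} \varepsilon$. Then $t \sim s$ iff
  $\ls_t\,\lo \asymp \ls_s\,\lo$ and $V$ contains both terms or neither. By
  Lemma~\ref{lem:universal} and the closure of $V$, this means
  $t \simeq s$. We conclude with Theorem~\ref{th:comp}.
\end{proof}

Taking for $V$ the terms that evaluate to a value, we obtain the following.

\begin{cor}
  The call-by-name and call-by-value $\lambda$-calculus and the
  call-by-name $\lambda\mu$-calculus, each with normal-form bisimilarity,
  applicative bisimilarity, or contextual equivalence, have compositional
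  and fully abstract encodings into \hocore{} with one hidden name, in
  which convergence is observable.
\end{cor}

\section{Encodings with No Hidden Name}
\label{sec:zero}

From now on, $H = \emptyset$. The environment can take any message, inspect
it, and interfere with any computation. It can thus take a process apart
down to its syntax. To match such a test, an equivalent process must be
able to \emph{rebuild} that syntax by internal steps, up to equivalent
subprocesses. This is exactly what a matching asks of words.

\subsection{Translation into \hocore}

Fix a prefix system. Let $\kappa$ (resp.\ $\eta$) be the r.e.\ relation
that pairs $p$ with the list of the letters of $u$ in reverse order, for
each keeping (resp.\ erasing) rule $(p,u)$. We use three more names
$\node$, $\hd$, and $\tl$.
\begin{align*}
  \Node(D,A) &\df \out\node{\out\hd D \pp \out\tl A} \pp
    \node(y).(y \pp \hd(x).\tl(w).\Step(x,w)) \\
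  \Step(x,w) &= \Pick_\kappa(x,\ h(l).\Fold(l,w)) \oplus
    \Pick_\eta(x,\ h(l).\Fold(l,\nil)) \\
  \Fold(l,w) &= \case lw{(x,l') \mapsto \Fold(l',\Node(x,w))}
\end{align*}
A word $u$ is translated to the process $N_u$, where
$N_\varepsilon \df \nil$ and $N_{p\,u} \df \Node(\qu p,N_u)$.

\subsection{Operational Correspondence and Full Abstraction}

\begin{lem}[Faithfulness]
  \label{lem:node}
  If $u \rw^* v$, then $N_u \Rightarrow N_v$. Every derivative of $N_u$
  with the barb $\overline\node$ is $N_v$ for some $v$ such that
  $u \rw^* v$.
\end{lem}

\begin{proof}
  The process $N_{p\,w}$ reaches $\Step(\qu p,N_w)$ by three deterministic
  steps, and none of their results has the barb $\overline\node$. If $l$
  lists the letters of $u$ in reverse order, then
  $\Fold(\qu l,N_w) \rhd N_{u\,w}$, by induction on $l$ for all $w$. Hence
  $\Step(\qu p,N_w) \rhd \{N_v \mid p\,w \rw v\}$ by Lemma~\ref{lem:pick}.
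  This gives the first claim. The second one follows by induction on the
  length of the reduction sequence, since a process with the barb
  $\overline\node$ is not silent.
\end{proof}

The next proof deals with every possible interference of the environment,
without having to describe its effects.

\begin{lem}
  \label{lem:word-ho}
  If $u \asymp v$, then $N_u \approx N_v$.
\end{lem}

\begin{proof}
  Let $\Rel$ contain the pairs $(C\sigma,C\theta)$, where $C$ is an open
  process and, for each of its free variables $x$, we have
  $\sigma(x) = N_{u_x}$ and $\theta(x) = N_{v_x}$ with $u_x \asymp v_x$.
  This relation is symmetric and closed under parallel composition with
  observers.

  Given such a pair, we remove each top-level occurrence of a variable $x$
  from $C$ as follows. If $u_x = \varepsilon$, then $v_x = \varepsilon$,
  and we replace the occurrence by $\nil$. If $u_x = p\,u'$, then
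  $v_x \rw^* p\,v'$ with $u' \asymp v'$, so
  $N_{v_x} \Rightarrow N_{p\,v'}$ by Lemma~\ref{lem:node}. We replace the
  occurrence by $\Node(\qu p,x')$ for a fresh $x'$, and we set
  $\sigma(x') = N_{u'}$ and $\theta(x') = N_{v'}$.

  We obtain a process $D$ with no top-level variable, such that
  $C\sigma = D\sigma$ and $C\theta \Rightarrow D\theta$. The processes
  $D\sigma$ and $D\theta$ have the same barbs. Each reduction of $D\sigma$
  has the form $D\sigma \to D'\sigma$ with $D \to D'$, and it is matched by
  $D\theta \to D'\theta$. So $\Rel$ is a barbed bisimulation, and taking
  $C = x$ gives the result.
\end{proof}

For the converse, we show that the environment can compare the contents of
messages. The \emph{size} of a process is its number of inputs, outputs,
and occurrences of variables.

\begin{lem}
  \label{lem:output}
  If $\out aA \pp P \approx Q$, then $Q \Rightarrow \out aB \pp Q'$ for
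  some $B$ and $Q'$ such that $A \approx B$ and $P \approx Q'$.
\end{lem}

\begin{proof}
  Let $m$ and $n$ be fresh names and
  $O = \out n\nil \pp a(x).n(\_).\out mx$. We have
  $\out aA \pp P \pp O \Rightarrow P \pp \out mA$, so $Q \pp O$ has a
  derivative equivalent to $P \pp \out mA$. This derivative does not have
  the barb $\overline n$. Hence $O$ has received some $B$ on $a$ and has
  become $\out mB$. The other reductions do not involve $O$ and can be done
  first. We thus have
  \[
    Q \Rightarrow \out aB \pp Q_1 \qquad\text{and}\qquad
    P \pp \out mA \approx Q_1 \pp \out mB ,
  \]
  where $m$ occurs in neither $B$ nor $Q_1$.

  Add the observer $m(\_).\nil$. The left side reduces to $P$, so the right
  side must also consume its message on $m$. This gives
  $Q_1 \Rightarrow Q' \approx P$, and $Q \Rightarrow \out aB \pp Q'$.

  It remains to prove $A \approx B$. There is a process $K_P$ that uses
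  only names of $P$ and satisfies $P \pp K_P \Rightarrow \nil$. By
  induction on the size of $P$, we can take $\nil$ if $P = \nil$, take
  $b(\_).\nil \pp K_{P'}$ if $P = \out b{A'} \pp P'$, and take
  $\out b\nil \pp K_{A'\{\nil/x\} \pp P'}$ if $P = b(x).A' \pp P'$. Adding
  the observer $K_P$, we get $\out mA \approx Q_2 \pp \out mB$ for some
  $Q_2$ in which $m$ does not occur. The only weak barb of the left side is
  $\overline m$, so $Q_2$ has no barb, and $Q_2 = \nil$.

  Finally, add the observer $m(x).x$ to $\out mA \approx \out mB$. The left
  side reduces to $A$, in which $m$ does not occur, so the right side must
  answer with a derivative of $B$. Thus $A \sqsubseteq B$. Symmetrically
  $B \sqsubseteq A$, and we conclude with Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{lem}
  \label{lem:data}
  If $\qu d \approx \qu e$, then $d = e$.
\end{lem}

\begin{proof}
  Let $\rho = \{(d,\bullet)\}$, $K = h(\_).\out a\nil$ with $a \neq h$, and
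  \[
    O = [\,\Pick_\rho(\Nil,K),\ \get(x,y).\Pick_\rho(\Cons(x,y),K)\,].
  \]
  For every tree $e'$, we have $\qu{e'} \pp O \rhd \Pick_\rho(\qu{e'},K)$
  by Lemma~\ref{lem:call}. By Lemma~\ref{lem:pick},
  $\qu{e'} \pp O \Downarrow \overline a$ iff $e' = d$.
\end{proof}

\begin{lem}
  \label{lem:ho-word}
  If $N_u \approx N_v$, then $u \asymp v$.
\end{lem}

\begin{proof}
  We show that $\{(u,v) \mid N_u \approx N_v\}$ is a matching. Let
  $N_{p\,u} \approx N_v$. By Lemma~\ref{lem:output},
  $N_v \Rightarrow \out\node B \pp Q'$ with
  $B \approx \out\hd{\qu p} \pp \out\tl{N_u}$. By Lemma~\ref{lem:node},
  this derivative is some $N_{q\,v'}$ with $v \rw^* q\,v'$. So
  $B = \out\hd{\qu q} \pp \out\tl{N_{v'}}$, which cannot reduce. Two more
  applications of Lemma~\ref{lem:output} give $\qu p \approx \qu q$ and
  $N_u \approx N_{v'}$. Finally, $p=q$ by Lemma~\ref{lem:data}.
\end{proof}

\begin{thm}
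  \label{th:zero}
  Let $\simeq$ be a $\Sigma^1_1$ equivalence on a language. There is a
  computable and weakly compositional translation $t \mapsto P_t$ into
  \hocore{} such that $t \simeq s$ iff $P_t \approx_\emptyset P_s$.
\end{thm}

\begin{proof}
  For the prefix system of Section~\ref{sec:intern}, let
  $P_t = N_{\ls_t\,\lo} = \Node(\Cons(\Nil,\qu t),N_\lo)$. This is a fixed
  context around the compositional translation $\qu t$. Full abstraction
  follows from Lemmas~\ref{lem:universal}, \ref{lem:word-ho},
  and~\ref{lem:ho-word}.
\end{proof}

\begin{cor}
  \label{cor:analytic}
  Barbed equivalence with no hidden name is $\Sigma^1_1$-complete.
  Moreover, every $\Sigma^1_1$ equivalence relation on $\mathbb N$ is
  computably reducible to it as an equivalence relation.
\end{cor}

\begin{proof}
  Being a barbed bisimulation is an arithmetical condition, so
  $\approx_\emptyset$ is $\Sigma^1_1$. The second claim is
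  Theorem~\ref{th:zero} for a language of constants. For hardness, take a
  $\Sigma^1_1$-complete set $X$ and some $i_0 \in X$. Let $i \simeq j$ if
  $i=j$ or $i,j \in X$. Then $i \in X$ iff
  $P_i \approx_\emptyset P_{i_0}$.
\end{proof}

\subsection{Observing Convergence Requires a Hidden Name}
\label{ssec:lower}

The encoding of Theorem~\ref{th:zero} does not let the environment observe
convergence. We show that this is unavoidable. To do so, we find an r.e.\
relation that contains $\approx_\emptyset$ and still preserves weak barbs.

\begin{defi}
  We define $P \preceq Q$ on open processes by induction on the size of
  $P$. It holds if the three following conditions are met.
  \begin{itemize}
  \item Whenever $P = \out aA \pp P'$, we have
    $Q \Rightarrow \out aB \pp Q'$ with $A \preceq B$ and $P' \preceq Q'$.
  \item Whenever $P = x \pp P'$, we have $Q \Rightarrow x \pp Q'$ with
    $P' \preceq Q'$.
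  \item Whenever $P = a(x).A \pp P'$ with $x$ fresh for $P'$ and $Q$, we
    have $Q \Downarrow a$ and $A \pp P' \preceq Q \pp \out ax$.
  \end{itemize}
\end{defi}

The definition is invariant under permutations of variables, so the choice
of the fresh $x$ does not matter. The relation $\preceq$ is r.e., since its
definition unfolds into finitely many conjunctions and existential
quantifications over finite reduction sequences.

\begin{lem}
  \label{lem:sim}
  If $P \preceq Q$ and $P \Downarrow \mu$, then $Q \Downarrow \mu$.
\end{lem}

\begin{proof}
  We establish four facts.
  \begin{enumerate}
  \item \emph{If $P \preceq Q'$ and $Q \Rightarrow Q'$, then
      $P \preceq Q$.} The first two conditions are immediate, and the third
    follows by induction on the size of $P$.
  \item \emph{If $P_1 \preceq Q_1$ and $P_2 \preceq Q_2$, then
      $P_1 \pp P_2 \preceq Q_1 \pp Q_2$.} We use induction on the size of
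    $P_1 \pp P_2$. Each top-level component belongs to some $P_i$. We apply
    the corresponding condition of $P_i \preceq Q_i$, and then the
    induction hypothesis to what remains.
  \item \emph{If $P \preceq Q$ and $A \preceq B$, then
      $P\{A/x\} \preceq Q\{B/x\}$.} We use induction on the size of $P$. If
    $P = x \pp P'$, then $Q \Rightarrow x \pp Q'$ with $P' \preceq Q'$. The
    induction hypothesis and (2) give
    $A \pp P'\{A/x\} \preceq B \pp Q'\{B/x\}$, and we conclude with (1).
    Otherwise, each top-level component of $P\{A/x\}$ is an instance of a
    component of $P$. The required condition is the corresponding instance
    of the condition for $P \preceq Q$, by the induction hypothesis and
    because substitution preserves reductions and barbs.
  \item \emph{If $P \preceq Q$ and $P \to P'$, then $P' \preceq Q$.} Write
    $P = \out aA \pp a(x).P_1 \pp P_2$ with $x$ fresh, and
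    $P' = P_1\{A/x\} \pp P_2$. We have $Q \Rightarrow \out aB \pp Q'$ with
    $A \preceq B$ and $a(x).P_1 \pp P_2 \preceq Q'$. Hence
    $P_1 \pp P_2 \preceq Q' \pp \out ax$. By (3),
    $P' \preceq Q' \pp \out aB$, and we conclude with (1).
  \end{enumerate}
  By (4), we may assume that $P$ has the barb $\mu$. The first or the third
  condition then gives $Q \Downarrow \mu$.
\end{proof}

\begin{lem}
  \label{lem:eq-sim}
  If $P \approx_\emptyset Q$, then $P \preceq Q$.
\end{lem}

\begin{proof}
  For each variable $x$, reserve a distinct name $m_x$ that does not occur
  in the two given processes, and let $\sigma(x) = \out{m_x}\nil$. We prove
  that $P\sigma \sqsubseteq Q\sigma$ implies $P \preceq Q$, for all open
  $P$ and $Q$ without reserved names, by induction on the size of $P$. As
  there is no input on a reserved name, the derivatives of $Q\sigma$ are
  the processes $Q'\sigma$ with $Q \Rightarrow Q'$. By fact (1) of the
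  previous proof, we may therefore assume $P\sigma \approx Q\sigma$.

  If $P = \out aA \pp P'$, Lemma~\ref{lem:output} gives
  $Q \Rightarrow \out aB \pp Q'$ with $A\sigma \approx B\sigma$ and
  $P'\sigma \approx Q'\sigma$. If $P = x \pp P'$, the same lemma applied to
  the output on $m_x$ gives $Q \Rightarrow x \pp Q'$ with
  $P'\sigma \approx Q'\sigma$. If $P = a(x).A \pp P'$ with $x$ fresh, then
  $Q \Downarrow a$. Moreover, $(P \pp \out ax)\sigma$ is equivalent to
  $(Q \pp \out ax)\sigma$ and reduces to $(A \pp P')\sigma$, so
  $(A \pp P')\sigma \sqsubseteq (Q \pp \out ax)\sigma$. In each case, the
  induction hypothesis yields the required condition.
\end{proof}

\begin{thm}
  \label{th:lower}
  Let $t \mapsto P_t$ be a computable map from closed $\lambda$-terms to
  processes, with evaluation by name or by value. Suppose there are a
  process $O$ and a barb $\mu$ such that $t$ converges iff
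  $P_t \pp O \Downarrow \mu$. Then $P_t \not\approx_\emptyset P_\Omega$ for
  some divergent term $t$.
\end{thm}

\begin{proof}
  Suppose that $P_t \approx_\emptyset P_\Omega$ for all divergent $t$. If
  $t$ diverges, then $P_t \pp O \preceq P_\Omega \pp O$ by
  Lemma~\ref{lem:eq-sim}. If $t$ converges, this relation fails by
  Lemma~\ref{lem:sim}. Divergence is therefore r.e., a contradiction.
\end{proof}

Normal-form bisimilarity, applicative bisimilarity, and contextual
equivalence all relate every closed divergent $\lambda$-term to $\Omega$.
For each of them, the hidden name in Theorem~\ref{th:main} is thus
necessary, even if we give up compositionality altogether.

\section{Conclusion and Future Work}
\label{sec:conclusion}

One hidden name is enough to encode the $\lambda$-calculus into \hocore{}
compositionally and fully abstractly, with observable convergence. Both
resources used by this encoding are needed: the hidden name by
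Theorem~\ref{th:lower}, and the start message by
Proposition~\ref{prop:trigger}. With no hidden name, full abstraction
survives but the observation of convergence does not. The weak equivalence
is then as complex as a bisimilarity can be, although the strong one is
decidable.

We leave two questions open. The first is whether a fully abstract encoding
can be compositional and have no hidden name at the same time. By
Theorem~\ref{th:lower}, such an encoding could not make convergence
observable if it is computable. The second is whether a compositional and
fully abstract encoding can stay as close to the source as the
normal-form encodings of~\cite{BBLPPS24}, with variables translated to
process variables and $\beta$-reduction to communication. Our masking of
errors does not apply directly to that setting, because $\Jump$ can only
rebuild processes made from finitely many constructors.

\end{document}
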